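\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand\Zc{{\mathcal Z}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Wc{{\mathcal W}}
\newcommand\Reals{{\mathbb R}}
\newcommand\Fb{{\mathbb F}}
\newcommand\ii{{\mathrm i}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Free triangular truncation]{Free triangular truncation and real parts of quasinilpotent elements in C$^*$--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a unital, exact C$^*$--algebra that absorbs the Jiang--Su algebra.
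We show that a self--adjoint $a\in A$ which vanishes on all tracial states, and whose positive and negative parts are full,
equals $z+z^*$ for a quasinilpotent $z\in A$.
One can take $\|z\|\le K\|a\|$ for any $K>3/2$.
The same holds in selfless tracial C$^*$--algebras, such as the reduced C$^*$--algebras of free groups.
For the simple algebras in these classes, we determine all real parts of quasinilpotents and all sums of two quasinilpotents.
The case of the CAR algebra answers a question of Dykema, Fang and Skripka.
\end{abstract}

\maketitle

\section{Introduction}

A self--adjoint matrix is the real part of a nilpotent matrix exactly when its trace is zero:
one chooses an orthonormal basis in which the diagonal vanishes and keeps the entries above it.
In infinite dimensions, nilpotents are replaced by quasinilpotents, namely, elements of spectral radius zero.
By a theorem of Fillmore, Fong and Sourour~\cite{FFS}, their real parts on separable Hilbert space are the self--adjoint operators
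whose essential spectrum is neither strictly positive nor strictly negative.

\begin{ques}\label{q:main}
Which self--adjoint elements of a unital C$^*$--algebra $A$ have the form $z+z^*$ for a quasinilpotent $z\in A$?
\end{ques}

Such an element $a$ must satisfy two conditions:
\begin{enumerate}
\item[(T)] $\tau(a)=0$ for every tracial state $\tau$ on $A$;
\item[(S)] in every nonzero quotient of $A$, the convex hull of the spectrum of the image of $a$ contains $0$.
\end{enumerate}
The first follows from the spectral radius formula $r(z)=\inf_s\|szs^{-1}\|$ (see~\cite{MW}).
The second holds because the closed numerical range of an operator contains its spectrum.

Dykema, Fang and Skripka~\cite{DFS} studied this question in finite algebras.
Using upper triangular Toeplitz matrices, they solved the matrix problem with the bound $\|z\|\le(\frac12+\frac4\pi)\|a\|$, independent of the dimension.
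They asked whether (T) suffices in II$_1$--factors and, in Section~4 of their paper, whether it suffices in the CAR algebra $M_{2^\infty}$.
One of their motivations was the hyperinvariant subspace problem in II$_1$--factors, for which counterexamples have recently been given~\cite{OAI}.

The question for II$_1$--factors has a positive answer.
Cao, Fang and Yao~\cite{CFY} showed that a self--adjoint element of trace zero has zero diagonal with respect to some finite partition of the identity into projections;
see~\cite{WFY} for several elements.
For C$^*$--algebras, the closest results known to us concern approximation.
Skoufranis~\cite{Sk} studied normal limits of nilpotents, and every quasinilpotent is now known to be a limit of nilpotents~\cite{Nil}.
Two difficulties stand in the way of an exact result.
There may be no nontrivial projections at all, and a limit of nilpotents is usually not quasinilpotent.

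We treat two classes of algebras.
The first consists of the unital, exact C$^*$--algebras that are $\Zc$--stable, meaning $A\cong A\otimes\Zc$ for the Jiang--Su algebra $\Zc$ of~\cite{JS}.
It includes $\Zc$, the UHF algebras and all the unital simple algebras covered by the Elliott classification.
The second class is due to Robert~\cite{Ro25}.
We use only its tracial case, in the following equivalent form (\cite[Theorem~2.6]{Ro25}).

\begin{defi}
A unital C$^*$--algebra $A$ with a faithful tracial state $\tau$ is \emph{selfless} if, for some ultrafilter $\omega$,
the diagonal embedding of $A$ in its norm ultrapower $A_\omega$ extends to a trace--preserving embedding of the reduced free product $A*C^*_r(\Fb_\infty)$.
\end{defi}

Such algebras are simple and have a unique tracial state~\cite{Ro25}.
Examples include the reduced C$^*$--algebras of nonabelian free groups and of many other groups~\cite{AGKP},~\cite{Oz}.

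Our main result (Theorem~\ref{thm:main}) says that in both classes, $a$ is the real part of a quasinilpotent as soon as (T) holds and
$a_+$ and $a_-$ are full, i.e., lie in no proper closed ideal.
Simplicity is not assumed in the first class.
We obtain $\|z\|\le K\|a\|$ for any $K>3/2$, and we can treat two self--adjoint elements at once.
For simple algebras this leads to complete answers.

\begin{thm}\label{thm:simple}
Let $A$ be a simple, unital C$^*$--algebra that is either exact and $\Zc$--stable, or selfless.
\begin{enumerate}[(i)]
\item A self--adjoint $a\in A$ equals $z+z^*$ for a quasinilpotent $z\in A$ if and only if it satisfies {\rm(T)} and {\rm(S)}.
If $A$ has a tracial state, then {\rm(T)} alone suffices.
For any $K>3/2$ we may take $\|z\|\le K\|a\|$.
\item An element of $A$ is a sum of two quasinilpotents of $A$ if and only if it vanishes on all tracial states and is not a nonzero scalar.
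\end{enumerate}
\end{thm}

Part (ii) is the analogue of a Hilbert space theorem of Fong and Sourour~\cite{FS}.
Both parts fail for some simple nuclear algebras (Remark~\ref{rem:Robert}), so a regularity hypothesis is needed.

As in~\cite{DFS}, we conjugate $a$ by a unitary and take an upper triangular part.
The Fourier matrix is replaced by freeness, in the spirit of the DT--operator of Dykema and Haagerup~\cite{DH}.
The advantage, explained in Section~\ref{sec:trunc}, is that the powers of the resulting operator decay at a rate that does not depend on
how accurately its real part approximates $a$.
In Section~\ref{sec:avg}, we show that a small error can be absorbed by averaging over unitaries near the identity.
In Section~\ref{sec:main}, these facts are combined to produce nilpotents that converge fast enough for their limit to be quasinilpotent.
Section~\ref{sec:appl} treats stable and simple algebras, and ends with the case that we leave open.

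\section{Triangular truncation}\label{sec:trunc}

Throughout, a \emph{tuple} is $x=(x_1,\ldots,x_d)$ with $d=1$ or $d=2$.
Operations on tuples are performed entrywise, and $\|x\|=\max_j\|x_j\|$.
We write $\|x\|_m$ for the largest norm of a product of $m$ entries of $x$, with repetitions allowed.
The tuple is \emph{nilpotent} if $\|x\|_m=0$ for some $m$.

Let $h$ be a bounded self--adjoint operator, with spectral projections $p_I$.
An operator $x$ is \emph{triangular} for $h$ if it leaves the range of every $p_{(-\infty,c]}$ invariant.
It is \emph{strictly triangular} if there is $\beta>0$ such that $f(h)xg(h)=0$ whenever $f$ and $g$ are continuous and
$s>t-\beta$ for all $s\in\operatorname{supp}f$ and $t\in\operatorname{supp}g$.
This last notion makes sense in any C$^*$--algebra.
It implies that $x$ maps the range of $p_{(-\infty,c]}$ into that of $p_{(-\infty,c-\beta]}$.
Hence strictly triangular tuples are nilpotent.

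A \emph{kernel} is a finite sum $k(s,t)=\sum_if_i(s)g_i(t)$ with $f_i,g_i$ continuous on $\Reals$.
We put
\[
\Gamma_k(x)=\sum_if_i(h)\,x\,g_i(h).
\]
For $l\ge1$, let $e_i(s)=(1-|ls-i|)_+$ and
\[
k_l(s,t)=\sum_{|i|,|j|\le l^2,\ j\ge i+3}e_i(s)e_j(t).
\]
Then $0\le k_l\le1$, and $k_l(s,t)=0$ if $t-s\le1/l$.
Also, $k_l(s,t)=1$ if $t-s\ge5/l$ and $|s|,|t|\le l$.
For every $x$, the operator $\Gamma_{k_l}(x)$ is strictly triangular.

Now fix an atomless probability measure $\mu$ on the spectrum $\sigma(h)$, and let
\[
[k]=\max\Big\{\sup_{t\in\sigma(h)}\|k(\cdot,t)\|_{L^2(\mu)},\ \sup_{s\in\sigma(h)}\|k(s,\cdot)\|_{L^2(\mu)}\Big\}.
\]
Let $N(x)\in[0,\infty]$ be the least constant such that $\|\Gamma_k(x)\|\le N(x)[k]$ for all kernels $k$.
Then $N(x)\ge\|x\|$, and $N$ is subadditive on norm convergent series.
The next lemma is the only consequence of freeness that we need for norm estimates.

\begin{lemma}\label{lem:free}
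Let $D$ be a unital C$^*$--algebra of operators containing $h$, with a tracial state $\tau$ for which $h$ has distribution $\mu$.
Let $P$ be a projection such that $PyP=\tau(y)P$ for all $y\in D$.
If an operator $w$ satisfies $(1-P)w(1-P)=0$, then
\[
N(ywy')\le2\|y\|\,\|w\|\,\|y'\|\qquad(y,y'\in D).
\]
\end{lemma}

\begin{proof}
We may assume that $y$, $w$ and $y'$ are contractions.
The measure $\mu_y$ given by $f\mapsto\tau(y^*f(h)y)$ satisfies $\mu_y\le\mu$, since $\tau$ is a trace.
For a kernel $k$ as above and a vector $\xi$, put $\xi_i=Pwy'g_i(h)\xi$.
Then
\begin{align*}
\|\Gamma_k(yPwy')\xi\|^2&=\sum_{i,j}\tau\big(y^*f_j(h)^*f_i(h)y\big)\langle\xi_i,\xi_j\rangle
=\int\Big\|\sum_if_i(s)\xi_i\Big\|^2d\mu_y(s)\\
&\le\int\|k(s,h)\xi\|^2\,d\mu(s)\le[k]^2\|\xi\|^2.
\end{align*}
Thus $N(yPwy')\le1$.
The same argument applied to the adjoint gives $N(y(1-P)wPy')\le1$.
Finally, $w=Pw+(1-P)wP$.
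\end{proof}

\begin{prop}\label{prop:Theta}
Let $x=x^*$ with $N(x)<\infty$.
Then $\Theta(x)=\lim_l\Gamma_{k_l}(x)$ exists in norm and is triangular for $h$.
Moreover,
\[
\Theta(x)+\Theta(x)^*=x,\qquad\|\Theta(x)\|\le\tfrac12\big(\|x\|+N(x)\big),
\]
and $\|p_I\Theta(x)p_I\|\le\mu(I)^{1/2}N(x)$ for every interval $I$.
\end{prop}

\begin{proof}
Let $k_l'(s,t)=k_l(t,s)$, so that $\Gamma_{k_l}(x)^*=\Gamma_{k'_l}(x)$.
Because $\mu$ is atomless, the measure of an interval tends to zero uniformly with its length.
Hence $[k_l-k_m]\to0$ and $[k_l+k_l'-1]\to0$ as $l,m\to\infty$.
This gives the existence of $\Theta(x)$ and the formula for its real part.
Triangularity passes to the limit.
From $[k_l-k_l']\le1$ we get $\|\Theta(x)-\Theta(x)^*\|\le N(x)$, and the norm bound follows.

If $0\le f\le1$ is continuous and equals $1$ on $I$, then the kernel $k(s,t)=f(s)k_l(s,t)f(t)$ has $[k]\le\|f\|_{L^2(\mu)}$.
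So $\|p_I\Theta(x)p_I\|\le N(x)\|f\|_{L^2(\mu)}$, and we take the infimum over $f$.
\end{proof}

Note that $\Theta(x)$ belongs to the unital C$^*$--algebra generated by $h$ and $x$.
The following uniform estimate is what will allow us to pass to a limit.

\begin{lemma}\label{lem:decay}
For every $q\ge1$ and $\eps>0$ there is $m=m(q,\eps)$ with the following property.
Let $n$ be a tuple that is triangular for $h$, with $\|n\|\le2$ and $\|n\|_q=0$.
Let $x$ be a self--adjoint tuple with $N(x_j)\le1$ for all $j$.
Then $\|n+\Theta(x)\|_m<\eps^m$.
\end{lemma}

\begin{proof}
Choose $L$ so that $(2+L^{-1/2})^q-2^q\le(\eps/2)^q$.
Divide $\Reals$ into $L$ consecutive intervals, closed on the right, each of measure $1/L$.
For the corresponding spectral projections, $n$ and $z=n+\Theta(x)$ are block upper triangular, and $\|z\|\le3$.
In each diagonal position, all products of $q$ blocks of $n$ vanish, and the blocks of $z$ are within $L^{-1/2}$ of those of $n$.
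So a product of $q$ blocks of $z$ in that position has norm at most $(\eps/2)^q$.
A product of $r$ of them therefore has norm at most $C(\eps/2)^r$, where $C=C(q,\eps)$.

Each block of a product of $m$ entries of $z$ is a sum of at most $(m+2)^L$ terms, indexed by nondecreasing sequences in $\{1,\ldots,L\}$.
Each term consists of fewer than $L$ off--diagonal blocks and at most $L$ runs of diagonal blocks.
Hence $\|z\|_m\le C'(m+2)^L(\eps/2)^m$ with $C'=C'(q,\eps)$.
This is less than $\eps^m$ for large $m$.
\end{proof}

\section{Averaging near the identity}\label{sec:avg}

In this section $A$ is any unital C$^*$--algebra.
Let $A_0$ be the real Banach space of self--adjoint elements vanishing on all tracial states.
For a tuple $a$ and $\alpha\in\Reals^d$, we write $\alpha\cdot a=\sum_j\alpha_ja_j$.
We will use the following theorem of Ng, Robert and Skoufranis; see also~\cite{ART}.
For $d=2$ it is stated there in terms of the element $a_1+\ii a_2$.

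\begin{thm}[\cite{NRS}]\label{thm:NRS}
Let $a$ be a self--adjoint tuple in $A$.
The norm closed convex hull of $\{uau^*\mid u\in A\text{ unitary}\}$ contains $0$ if and only if $a\in A_0^d$
and no $\alpha\cdot a$ has a negative invertible image in a nonzero quotient of $A$.
\end{thm}

\begin{defi}
A tuple $a\in A_0^d$ is \emph{admissible} if, in every nonzero quotient of $A$,
\begin{enumerate}[(i)]
\item the image of $\alpha\cdot a$ has nonzero positive part for every $\alpha\ne0$;
\item when $d=2$, the images of $a_1$ and $a_2$ do not commute.
\end{enumerate}
\end{defi}

For $d=1$, this says that (T) holds and that $a_+$ and $a_-$ are full.
When $d=2$, put $\kappa=\ii[a_1,a_2]$.
For an admissible tuple there is $c>0$ such that
\begin{gather}
\tau\big((\alpha\cdot a)^2\big)\ge c|\alpha|^2\quad\text{and, if }d=2,\quad\tau(\kappa^2)\ge c,\label{eq:gram}\\
\max\sigma\big(\pi(\alpha\cdot a)\big)\ge c|\alpha|\label{eq:spec}
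\end{gather}
for all $\alpha$, all tracial states $\tau$ and all unital representations $\pi\ne0$.
Indeed, each tracial state is faithful on a quotient, so \eqref{eq:gram} follows from compactness of the set of tracial states.
For a unit vector $\alpha$, the element $(\alpha\cdot a)_+$ is full.
As $A$ is unital, so is $(\alpha\cdot a-c_\alpha)_+$ for some $c_\alpha>0$.
Compactness of the unit sphere gives~\eqref{eq:spec}.

We need some linear algebra.

\begin{lemma}\label{lem:linear}
For every $c>0$ there is $\gamma>0$ with the following property.
Let $T$ be a tracial conditional expectation from a unital C$^*$--algebra $M$ onto a unital central C$^*$--subalgebra.
Let $a$ be a self--adjoint tuple in $M$ with $\|a\|\le2$ and $T(a)=0$, satisfying \eqref{eq:gram} with $T$ in place of $\tau$.
If $y$ is a self--adjoint tuple with $T(y)=0$ and $\|y\|\le\gamma$, then
\begin{equation}\label{eq:linear}
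y=\ii[r,a]+\frac1{16d}\sum_{k=1}^d\big(p_kT(q_ka)+q_kT(p_ka)\big)
\end{equation}
for some self--adjoint contractions $r,p_k,q_k\in M$ with $T(p_k)=T(q_k)=0$.
\end{lemma}

\begin{proof}
If $d=1$, let $r=0$.
If $d=2$, let
\[
r=\tfrac12\,T(y_1a_2-y_2a_1)\,T(\kappa^2)^{-1}\kappa.
\]
Put $y'=y-\ii[r,a]$.
Since $T(\ii[r,a_1]a_2-\ii[r,a_2]a_1)=2T(r\kappa)$, the matrix $Y_{jk}=T(y'_ja_k)$ of central self--adjoint elements is symmetric.
The symmetric matrix $G=(T(a_ja_k))$ satisfies $G\ge c$.
Let
\[
q'_j=\sum_k(G^{-1})_{jk}a_k,\qquad p'_j=y'_j-\frac12\sum_kY_{jk}q'_k.
\]
Then $T(q'_ka_j)=\delta_{jk}$ and $T(p'_ka_j)=\frac12Y_{jk}$.
Therefore
\[
\sum_k\big(p'_kT(q'_ka_j)+q'_kT(p'_ka_j)\big)=y'_j.
\]
For some $C\ge1$ depending only on $c$, we have $\|q'\|\le C$ and $\|r\|,\|p'\|\le C\|y\|$.
Take $q=q'/C$, $p=16dCp'$ and $\gamma=1/(32C^2)$.
\end{proof}

Write $x\circ a=\frac12(xa+ax)$ and, for $v=v^*$,
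\[
L_v(a)=vav-v^2\circ a=-\tfrac12[v,[v,a]].
\]

\begin{lemma}\label{lem:cone}
Let $a$ be admissible, with $\|a\|\le1$.
Let $\Lc$ be the norm closed convex hull of the tuples $\ii[r,a]+L_v(a)$, for self--adjoint contractions $r,v\in A$.
There is $\gamma>0$ such that $y-a/8\in\Lc$ whenever $y\in A_0^d$ and $\|y\|\le\gamma$.
\end{lemma}

\begin{proof}
By the Kaplansky density theorem and the Hahn--Banach theorem, we may allow $r,v\in A^{**}$ and use the ultraweakly closed convex hull.
We may then treat separately the finite and the properly infinite summands $M$ of $A^{**}$.
Let $\Lc_M$ be the ultraweakly closed convex hull of the tuples $L_v(a)$, for self--adjoint contractions $v\in M$.
Taking for $v$ the real and imaginary parts of a contraction $w$ and averaging, we find
\begin{equation}\label{eq:w}
\tfrac14\big(waw^*+w^*aw-(ww^*+w^*w)\circ a\big)\in\Lc_M.
\end{equation}

Suppose $M$ is finite, with center--valued trace $T$.
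By Dixmier's theorem, there is a finitely valued random unitary $u_1$ such that the mean of $u_1xu_1^*$ is as close as we like to $T(x)$, for finitely many given $x$.
If $u_2$ is an independent copy, then both $u=u_1^*u_2$ and $u^*$ have the same property.
For positive contractions $e,f\in M$, we use $w=e^{1/2}uf^{1/2}$ in \eqref{eq:w} and obtain
\[
\tfrac14\big(eT(fa)+fT(ea)-(eT(f)+fT(e))\circ a\big)\in\Lc_M.
\]
Composing $T$ with states of the center gives tracial states on $A$.
So Lemma~\ref{lem:linear} applies to the images of $a$ and $y$, provided $\gamma$ is small.
Average the last expression over the $2d$ choices $e=\frac12(1\pm p_k)$, $f=\frac12(1\pm q_k)$, with matching signs.
By \eqref{eq:linear}, the result is $y-\ii[r,a]-a/8$, as required.

Suppose $M$ is properly infinite.
Then it has no tracial states, and it contains isometries $S_1,S_2,\ldots$ with orthogonal ranges.
Let $\alpha\in\Reals^d$ with $|\alpha|\le c$.
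By \eqref{eq:spec} and Theorem~\ref{thm:NRS}, applied in $M$, the scalar tuple $\alpha$ is a norm limit of averages of tuples $u^*au$.
For a positive contraction $e$, use $w=uS_ie^{1/2}$ in \eqref{eq:w}, average over $u$ and let $i\to\infty$.
The terms $waw^*$ and $ww^*$ tend ultraweakly to zero, so
\[
\tfrac14(\alpha e-e\circ a)\in\Lc_M.
\]
Assume $\gamma\le c/(8d)$.
Average over the $2d$ choices in which $\alpha$ is $\pm c$ times the $j$th basis vector and $e=\frac12(1\pm8dy_j/c)$.
The result is $y-a/8$.
\end{proof}

For $\theta>0$, let $C_\theta(a)$ be the norm closed convex hull of
\[
\{e^{\ii g}ae^{-\ii g}\mid g=g^*\in A,\ \|g\|\le\theta\}.
\]
Every unitary is $e^{\ii g}$ for some $g=g^*\in A^{**}$ with $\|g\|\le\pi$.
So, again by the Kaplansky and Hahn--Banach theorems, $C_\pi(a)$ is the closed convex hull of the whole unitary orbit.

\begin{prop}\label{prop:interior}
Let $a$ be admissible, with $\|a\|\le1$, and let $0<\theta<1$.
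There are $\lambda\in(1-\theta,1)$ and $\delta>0$ such that $\lambda b\in C_\theta(a)$ whenever $b\in A_0^d$ and $\|b-a\|\le\delta$.
\end{prop}

\begin{proof}
Let $0<t\le\theta/2$, and let $r,v$ be self--adjoint contractions.
The average of $e^{\ii g}ae^{-\ii g}$ over $g=\pm tv+t^2r$ belongs to $C_\theta(a)$.
It is within $Ct^3$ of $a+t^2(\ii[r,a]+L_v(a))$, for an absolute constant $C$.
Both tuples lie in $A_0^d$.
Put $\lambda=1-t^2/8$.
For every functional $\phi$ of norm one on $A_0^d$, Lemma~\ref{lem:cone} gives
\[
\sup\phi(C_\theta(a))\ge\phi(a)+t^2\sup\phi(\Lc)-Ct^3\ge\phi(\lambda a)+\gamma t^2-Ct^3.
\]
Choose $t$ with $Ct\le\gamma/2$, and let $\delta=\gamma t^2/2$.
The right hand side is then at least $\phi(\lambda b)$, and the Hahn--Banach theorem finishes the proof.
\end{proof}

\section{Quasinilpotents with prescribed real part}\label{sec:main}

We first prepare a lemma for each of our two classes.
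Let $\ell_0,\ell_1$ be the creation operators on the full Fock space over $\mathbb C^2$.
Let $s_i=\ell_i+\ell_i^*$ and $\Sc=C^*(1,s_0,s_1)$.
The homomorphism into $\Zc_\omega$ constructed in the next proof can also be obtained from Ozawa's theorem~\cite{Oz} that $\Zc$ is selfless.

\begin{lemma}\label{lem:embed}
Let $A$ be unital and exact, and let $\omega$ be a free ultrafilter on $\mathbb N$.
There is a unital $*$--homomorphism $\rho:A\otimes\Sc\to(A\otimes\Zc)_\omega$ that is the diagonal embedding on $A\otimes1$ and maps $1\otimes\Sc$ into $(1\otimes\Zc)_\omega$.
\end{lemma}

\begin{proof}
Families of matrices are said to converge strongly if the normalized traces and the norms of all polynomials in them converge.
By~\cite{HT}, there are self--adjoint pairs $X_p$ in $M_p$ converging strongly to $(s_0,s_1)$.
Male's theorem~\cite{Ma} says that a strongly convergent deterministic family, together with independent GUE matrices,
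almost surely converges strongly to the original limit together with a semicircular system free from it.
So there are self--adjoint pairs $G_p$ in $M_p\otimes M_{p+1}$ such that both $(X_p\otimes1,G_p)$ and $(1\otimes X_{p+1},G_p)$
converge strongly to four free semicircular elements.
Define
\[
F_p(t)=\begin{cases}
|\cos t|\,(X_p\otimes1)+(\sin t)\,G_p,&0\le t\le\pi/2,\\
|\cos t|\,(1\otimes X_{p+1})+(\sin t)\,G_p,&\pi/2\le t\le\pi.
\end{cases}
\]
For each $t$, the pairs $F_p(t)$ converge strongly to $(s_0,s_1)$.
By equicontinuity, $\sup_t\|Q(F_p(t))\|\to\|Q(s_0,s_1)\|$ for every polynomial $Q$.
The entries of $F_p$ lie in the prime dimension drop algebra $\Zc_{p,p+1}$, which embeds unitally in $\Zc$ by~\cite{JS}.
We obtain a unital $*$--homomorphism $\Sc\to\Zc_\omega$.

By exactness, $A\otimes\Zc_\omega$ is the quotient of $A\otimes\ell^\infty(\Zc)$ by $A\otimes c_\omega(\Zc)$.
It therefore maps canonically to $(A\otimes\Zc)_\omega$.
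Composing these maps gives $\rho$.
\end{proof}

Now suppose $(A,\tau)$ is selfless, and represent $B=A*C^*_r(\Fb_\infty)$ on the free product Hilbert space.
Let $u_1,u_2,\ldots$ be the generators of $\Fb_\infty$, and let $E:B\to A$ be the canonical conditional expectation.
Let $P$ be the projection onto the span of the tensors whose first factor comes from $C^*_r(\Fb_\infty)$.
Then $PyP=\tau(y)P$ for $y\in A$.
If $w$ is an alternating product of elements of trace zero, beginning and ending in $C^*_r(\Fb_\infty)$, then
\begin{equation}\label{eq:word}
E(w)=0\quad\text{and}\quad(1-P)w(1-P)=0.
\end{equation}
We call $h=h^*\in A$ \emph{diffuse} if its distribution $\mu$ is atomless, and we then define $N$ using $h$ and $\mu$.
Diffuse elements exist by~\cite{Th}, since $A$ has no finite dimensional representations.

\begin{lemma}\label{lem:selfless}
Let $A$ be selfless, let $a$ be admissible with $\|a\|\le1$, and let $0<\theta<1$.
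There is $\delta>0$ such that, for every $b\in A_0^d$ with $\|b-a\|\le\delta$,
there are $\lambda\in(1-\theta,1]$ and a unitary $U\in B$ satisfying
\[
\|U-1\|\le\theta\quad\text{and}\quad N(Ua_jU^*-\lambda b_j)\le\theta
\]
for all $j$ and every diffuse $h\in A$.
\end{lemma}

\begin{proof}
A \emph{word} of length $l\ge0$ is a product $y_0g_1y_1\cdots g_ly_l$, with $y_i\in A$ and each $g_i$ a generator or its inverse.
Its \emph{weight} is $\prod_i\|y_i\|$.
For $x\in B$, let $|x|$ be the infimum of $\sum3^{\text{length}}\cdot\text{weight}$ over all expressions of $x$ as a series of words.
The elements with $|x|<\infty$ form a Banach $*$--algebra $\Wc$, and $\|x\|\le|x|$.
We claim that
\begin{equation}\label{eq:NW}
N(x-E(x))\le2|x|\qquad(x\in\Wc).
\end{equation}

Call a word reduced if $\tau(y_i)=0$ whenever $g_{i+1}=g_i^{-1}$.
Multiply a reduced word on the right by $gy$, with $\|y\|\le1$.
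If the result is not reduced, split $y_l$ as $(y_l-\tau(y_l))+\tau(y_l)$.
This gives two reduced words, whose total weight is at most three times the original one.
By induction, a word of length $l$ and weight one is a sum of reduced words of total weight at most $3^l$.
In a reduced word of positive length, $g_1y_1\cdots y_{l-1}g_l$ is a linear combination of alternating products as above, so it satisfies \eqref{eq:word}.
Lemma~\ref{lem:free} now gives~\eqref{eq:NW}.

It remains to find $U$ near $1$ in $\Wc$ with $E(UaU^*)=\lambda b$.
For small $\delta$, the tuple $b$ satisfies \eqref{eq:gram} with $c/2$ in place of $c$.
Let $\gamma$ be the corresponding constant of Lemma~\ref{lem:linear}.
Below, $C$ denotes constants depending only on $\gamma$.
We construct tuples
\[
a^{(i)}=\lambda_ib+e^{(i)}\in A_0^d,\qquad\eps_i=\|e^{(i)}\|,\qquad\tfrac12\le\lambda_i\le1,
\]
starting with $a^{(0)}=a$ and $\lambda_0=1$, and stopping if $\eps_i=0$.

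At step $i$, let $t=(2\eps_i/\gamma)^{1/2}$ and $y=-e^{(i)}/(t^2\lambda_i)$, so that $\|y\|\le\gamma$.
Apply Lemma~\ref{lem:linear} to $b$ and $y$, with $T=\tau$.
Choose $2d$ generators $u_{k,\pm}$ that have not been used before, and put
\[
w_{k,\pm}=\tfrac12(1\pm p_k)^{1/2}u_{k,\pm}(1\pm q_k)^{1/2},\qquad
v=\frac1{\sqrt{8d}}\sum_{k,\pm}(w_{k,\pm}+w_{k,\pm}^*).
\]
Then $E(v)=0$ and, for $x\in A$,
\[
E(vxv)=\frac{\tau(x)}8+\frac1{16d}\sum_k\big(p_k\tau(q_kx)+q_k\tau(p_kx)\big).
\]
Hence $\ii[r,b]+E(L_v(b))=y-b/8$.
Let $U_i=\exp(\ii(tv+t^2r))$ and $a^{(i+1)}=E(U_ia^{(i)}U_i^*)$.
Expanding the exponentials gives
\[
a^{(i+1)}=\lambda_ib+e^{(i)}+t^2\lambda_i(y-b/8)+O(t^3)=\lambda_i(1-t^2/8)\,b+O(t^3).
\]
With $\lambda_{i+1}=\lambda_i(1-t^2/8)$, we get $\eps_{i+1}\le C\eps_i^{3/2}$.
Also, $|U_i-1|\le C\eps_i^{1/2}$.

If $\delta$ is small, then $\eps_i\le2^{-i}\delta$, and $\lambda_i$ decreases to a limit $\lambda\ge1-C\delta$.
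The products $V_i=U_{i-1}\cdots U_0$ converge in $\Wc$ to a unitary $U$ with $|U-1|\le C\delta^{1/2}$.
Algebras generated by $A$ and disjoint sets of generators are free with amalgamation over $A$.
So $E(V_iaV_i^*)=a^{(i)}$ by induction, and $E(UaU^*)=\lambda b$.
Applying \eqref{eq:NW} to $Ua_jU^*-a_j$ gives $N(Ua_jU^*-\lambda b_j)\le C\delta^{1/2}$.
\end{proof}

The next proposition is the inductive step.
Its essential feature is that $m$ is chosen before $\delta'$.

\begin{prop}\label{prop:step}
Let $A$ be unital and either exact and $\Zc$--stable, or selfless.
Let $a$ be admissible, with $\|a\|\le1$.
There is a set $\Nc$ of nilpotent tuples in $A$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\delta>0$, there is $n\in\Nc$ with $\|n\|<\frac32+\delta$ and $\|n+n^*-a\|<\delta$.
\item For every $\eta>0$, there is $\delta(\eta)>0$ as follows.
Suppose $n\in\Nc$, $\|n\|\le2$, $\|n+n^*-a\|<\delta(\eta)$ and $\eps>0$.
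Then there is $m$ such that, for every $\delta'>0$, some $n'\in\Nc$ satisfies
\begin{equation}\label{eq:three}
\|n'-n\|<\eta,\qquad\|n'\|_m<\eps^m,\qquad\|n'+n'^*-a\|<\delta'.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For (ii), put $\theta=\min(\eta,1)/20$ and $b=n+n^*$.
Then $b\in A_0^d$, because tracial states vanish on nilpotents.
Choose $q$ with $\|n\|_q=0$, and let $m=m(q,\eps)$ be as in Lemma~\ref{lem:decay}.
In each case we first find a solution $z$ in a larger algebra and then return to $A$.

\smallskip
\emph{The $\Zc$--stable case.}
Let $\Nc$ consist of all nilpotent tuples.
We work in $A\otimes\Sc$, identify $A$ with $A\otimes1$, and take $h=1\otimes s_0$, with $\mu$ the semicircle law.
Identify $A\otimes C^*(1,s_1)$ with $C([-2,2],A)$, and let $E$ be integration against $\mu$ on this subalgebra.
Put $P=1\otimes(1-\ell_0\ell_0^*)$.
The relations $\ell_i^*\ell_j=\delta_{ij}$ give
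\[
Pf(h)P=\Big(\int f\,d\mu\Big)P,\qquad(1-P)x(1-P)=E(x)(1-P)
\]
for continuous $f$ and $x\in C([-2,2],A)$.
By Lemma~\ref{lem:free} and Proposition~\ref{prop:Theta}, if such an $x$ is self--adjoint and $E(x)=0$, then
\begin{equation}\label{eq:32}
N(x)\le2\|x\|,\qquad\|\Theta(x)\|\le\tfrac32\|x\|.
\end{equation}

Take $\lambda$ and $\delta(\eta)$ from Proposition~\ref{prop:interior}.
Then $\lambda b$ is a limit of convex combinations $\sum_it_ie^{\ii g_i}ae^{-\ii g_i}$ with $\|g_i\|\le\theta$.
Choose continuous functions $f_i:[-2,2]\to[0,1]$ with disjoint supports, such that $\mu\{f_i=1\}$ is close to $t_i$.
For suitable choices, the unitary $U=\exp(\ii\sum_ig_i\otimes f_i(s_1))$ satisfies
\[
\|U-1\|\le\theta,\qquad\|E(UaU^*)-\lambda b\|<\delta'.
\]
Put
\[
x=UaU^*-E(UaU^*),\qquad z=U^*(\lambda n+\Theta(x))U.
\]
Then $\|x\|\le4\theta$, so \eqref{eq:32} gives $\|z-n\|\le4\theta+2\theta+6\theta<\eta$.
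The tuple $n$ commutes with $h$, so Lemma~\ref{lem:decay} gives $\|z\|_m<\eps^m$.
Finally,
\[
z+z^*-a=U^*\big(\lambda b-E(UaU^*)\big)U.
\]
Thus $z$ satisfies the three inequalities \eqref{eq:three}.

These inequalities persist when $\Theta$ is replaced by $\Gamma_{k_l}$ for a large, fixed $l$.
Apply the homomorphism $\rho$ of Lemma~\ref{lem:embed}.
Represent $\rho(U)$ by unitaries $U_\nu$, $\rho(x)$ by tuples $x_\nu$, and $\rho(h)$ by self--adjoint elements $h_\nu\in1\otimes\Zc$.
For $\omega$--almost every $\nu$, the tuple
\begin{equation}\label{eq:lift}
U_\nu^*\big(\lambda n+\Gamma_{k_l}(x_\nu)\big)U_\nu
\end{equation}
in $A\otimes\Zc$ satisfies \eqref{eq:three}, where $\Gamma_{k_l}$ is now formed using $h_\nu$.
This tuple is nilpotent.
Indeed, $n$ commutes with $h_\nu$, so a product containing sufficiently many factors from the strictly triangular tuple $\Gamma_{k_l}(x_\nu)$ vanishes.
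Any other sufficiently long product contains $q$ consecutive factors from $n$.

Since $\Zc\cong\Zc^{\otimes\infty}$ (see~\cite{JS}), we have $A\cong A\otimes\Zc^{\otimes\infty}$.
Hence there are $*$--homomorphisms $A\otimes\Zc\to A$ sending $a\otimes1$ and $n\otimes1$ arbitrarily close to $a$ and $n$.
The image of \eqref{eq:lift} under one of them is the required $n'$.

For (i), Theorem~\ref{thm:NRS} gives $0\in C_\pi(a)$.
Repeat the construction with $n=0$ and $\|g_i\|\le\pi$, making $\|E(UaU^*)\|<\delta/2$.
Then $\|z+z^*-a\|<\delta$, and $\|z\|<\frac32+\delta$ by \eqref{eq:32}.
We return to $A$ as before.

\smallskip
\emph{The selfless case.}
Let $\Nc$ consist of the tuples that are strictly triangular for some diffuse element of $A$.
For (ii), fix such an element $h$ for $n$, and take $\delta(\eta)$, $\lambda$ and $U$ from Lemma~\ref{lem:selfless}.
Put
\[
x=UaU^*-\lambda b,\qquad z=U^*(\lambda n+\Theta(x))U.
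\]
Then $z+z^*=a$ and $\|z-n\|\le7\theta<\eta$.
Lemma~\ref{lem:decay} gives $\|z\|_m<\eps^m$.
Replace $\Theta$ by $\Gamma_{k_l}$ for large $l$, apply the embedding $B\to A_\omega$, and choose representatives as above, with $h_\nu=h$.
The tuple \eqref{eq:lift} is strictly triangular for the diffuse element $U_\nu^*hU_\nu$, and it satisfies \eqref{eq:three} for $\omega$--almost every $\nu$.

For (i), take any diffuse $h$, and let $U=u_1$, $x=UaU^*$ and $z=U^*\Theta(x)U$.
By \eqref{eq:word} and Lemma~\ref{lem:free}, $N(x_j)\le2$.
So $z+z^*=a$ and $\|z\|\le3/2$, and we return to $A$ in the same way.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a unital C$^*$--algebra that is either exact and $\Zc$--stable, or selfless.
Let $a$ be an admissible tuple and let $K>3/2$.
Then there is a tuple $z$ in $A$ such that
\[
z+z^*=a,\qquad\|z\|\le K\|a\|,
\]
and every complex linear combination of the entries of $z$ is quasinilpotent.
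In particular, this applies to any single self--adjoint element that satisfies {\rm(T)} and has full positive and negative parts.
\end{thm}

\begin{proof}
We may assume $\|a\|=1$ and $K\le2$.
Let $\eta_1=(K-\frac32)/3$.
By Proposition~\ref{prop:step}(i), choose $n^{(0)}\in\Nc$ with
\[
\|n^{(0)}\|<\tfrac32+\eta_1,\qquad\|n^{(0)}+n^{(0)*}-a\|<\delta(\eta_1).
\]
Suppose $n^{(k-1)}$ and $\eta_k$ have been chosen and satisfy the hypotheses of Proposition~\ref{prop:step}(ii).
Let $m_k$ be the integer given there for $\eps=1/k$.
Next choose $0<\eta_{k+1}\le\eta_k/2$ with
\[
m_k2^{m_k}\eta_{k+1}\le k^{-m_k}.
\]
Only then choose $n^{(k)}\in\Nc$, satisfying \eqref{eq:three} with $\delta'=\min(\delta(\eta_{k+1}),1/k)$.
All these tuples have norm at most $\frac32+3\eta_1=K\le2$, so the induction continues.

The sequence $n^{(k)}$ converges to a tuple $z$ with $z+z^*=a$ and $\|z\|\le K$.
Since $\|z-n^{(k)}\|\le2\eta_{k+1}$, telescoping gives
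\[
\|z\|_{m_k}\le\|n^{(k)}\|_{m_k}+m_k2^{m_k}\eta_{k+1}\le2k^{-m_k}.
\]
Thus the spectral radius of $\sum_j\alpha_jz_j$ is at most $\frac2k\sum_j|\alpha_j|$, for every $k$.
\end{proof}

\begin{remark}\label{rem:closure}
In the $\Zc$--stable case, the proof of Proposition~\ref{prop:step}(i) used only that $0\in C_\pi(a)$.
Also, (T) and (S) are closed conditions.
So in every unital, exact, $\Zc$--stable C$^*$--algebra, the closure of the set of real parts of nilpotents is exactly the set of self--adjoint elements satisfying (T) and (S).
\end{remark}

\section{Applications to stable and simple C$^*$--algebras}\label{sec:appl}

Theorem~\ref{thm:main} does not cover positive elements, which can satisfy (T) and (S) when there are no traces.
These are handled by a discrete form of the Volterra operator.

\begin{prop}\label{prop:stable}
Every self--adjoint element $a$ of a stable C$^*$--algebra equals $z+z^*$ for a quasinilpotent $z$ in that algebra with $\|z\|\le\|a\|$.
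\end{prop}

\begin{proof}
Write the algebra as $D\otimes\mathcal K(\ell^2)$, so that operators on $\ell^2$ are multipliers.
Choose a finite rank projection $e\ne0$ with $\|a-eae\|\le\|a\|/200$.
Identify $\ell^2$ with $L^2[0,1]\otimes e\ell^2$, in such a way that $e$ projects onto the constant functions.
Let $p_1,\ldots,p_5$ be the projections given by five consecutive intervals of length $1/5$.
In this decomposition, $eae$ is the tensor product of an element of norm at most $\|a\|$ with the $5\times5$ matrix all of whose entries are $1/5$.
Therefore $n_1=\sum_{i<j}p_iap_j$ satisfies
\[
\|n_1\|\le\Big(\frac{\sqrt{10}}5+\frac{10}{200}\Big)\|a\|\le\frac34\|a\|,\qquad a=n_1+n_1^*+\sum_ip_iap_i,
\]
and $\|p_iap_i\|\le\|a\|/4$.

Each corner is again stable, so we can repeat the construction in all of them.
We obtain elements $n_k$ with $\|n_k\|\le3\cdot4^{-k}\|a\|$.
Their sum $z$ satisfies $z+z^*=a$ and $\|z\|\le\|a\|$.
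With respect to the $5^k$ projections of step $k$, ordered lexicographically, $z$ is block upper triangular, with diagonal blocks of norm at most $4^{-k}\|a\|$.
Hence its spectral radius is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
(i) Necessity was shown in the introduction.
Let $a\ne0$ satisfy (T).
If $a_+$ and $a_-$ are both nonzero, they are full and Theorem~\ref{thm:main} applies.
This is always the case when $A$ has a tracial state, because that state is faithful.

Otherwise $A$ is exact, $\Zc$--stable and has no tracial state, so it is purely infinite~\cite{Ror}.
Moreover, $a$ is positive or negative, and (S) gives $0\in\sigma(a)$.
There is $y\ge a^2$ such that $0$ is an accumulation point of $\sigma(y)$.
Indeed, if $a^2$ does not have this property, then the kernel projection $e$ of $a$ is a nonzero element of $A$,
and we add to $a^2$ a suitable positive element of the infinite dimensional algebra $eAe$.
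The algebra $\overline{yAy}$ contains $a$ and is $\sigma$--unital, nonunital, purely infinite and simple.
It is stable by Zhang's theorem~\cite{Zh}, so Proposition~\ref{prop:stable} applies.

(ii) Tracial states vanish on quasinilpotents.
If $z$ is quasinilpotent and $\lambda\ne0$ is a scalar, then $\lambda-z$ is not quasinilpotent.
This proves necessity.

Conversely, let $x$ be nonscalar and vanish on all tracial states.
Represent $A$ irreducibly, and choose orthonormal vectors $\xi,\zeta$ with $\langle x\xi,\zeta\rangle\ne0$.
By Kadison's transitivity theorem, there is $g=g^*\in A$ with $g\xi=0$ and $g\zeta=\zeta$.
Compress $x_t=e^{tg}xe^{-tg}$ to the span of $\xi$ and $\zeta$.
As $t\to\infty$, the diagonal entries stay fixed, one off--diagonal entry tends to infinity in modulus and the other tends to zero.
So, for large $t$, the real part of $wx_t$ has nonzero positive part for every complex $w\ne0$.
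Also, $x_t$ is not normal for large $t$, since its norm tends to infinity and its spectrum is fixed.
Thus $x_t=a_1+\ii a_2$ for an admissible pair $a$.
Theorem~\ref{thm:main} gives
\[
x_t=(z_1+\ii z_2)+(z_1-\ii z_2)^*,
\]
a sum of two quasinilpotents.
It remains to conjugate by $e^{-tg}$.
\end{proof}

\begin{example}
Every self--adjoint element of trace zero in $M_{2^\infty}$ is the real part of a quasinilpotent of $M_{2^\infty}$, as asked in~\cite{DFS}.
The same is true in $\Zc$ and in $C^*_r(\Fb_2)$, which have no nontrivial projections.
The last question of~\cite{DFS} concerns $p-\tau(p)1$ for a projection $p$ of irrational trace.
If $p$ lies in an irrational rotation algebra, then the quasinilpotent can be found in that C$^*$--algebra, without passing to its weak closure.
\end{example}

\begin{remark}\label{rem:Robert}
Theorem~\ref{thm:simple} fails for general simple nuclear C$^*$--algebras.
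Robert~\cite{Ro15} constructed a simple, unital AH algebra with unique tracial state
in which, for each $m$, some element $x_m$ of trace zero is not a limit of sums of $m$ commutators.
A quasinilpotent $z$ is a limit of single commutators, because $z-szs^{-1}=[zs^{-1},s]$.
So $x_4$ is not a sum of four quasinilpotents.
Consequently, at least one of its real and imaginary parts satisfies (T) and (S) but is not the real part of a quasinilpotent.
\end{remark}

For nonsimple algebras, one case of Question~\ref{q:main} remains open.

\begin{ques}
Are (T) and (S) sufficient in every unital, exact, $\Zc$--stable C$^*$--algebra?
\end{ques}

By Remark~\ref{rem:closure}, they suffice up to an arbitrarily small error.
By Theorem~\ref{thm:main}, they suffice exactly unless $a$ becomes semidefinite, possibly zero, in some nonzero quotient.
For such elements the conclusion of Proposition~\ref{prop:interior} can fail, and a different way of absorbing errors would be needed.

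\end{document}
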